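\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fI}{\mathfrak{i}}
\newcommand{\ort}{\mathfrak{o}}
\newcommand{\nil}{\mathfrak{nil}}
\newcommand{\sfC}{\mathsf{C}}
\newcommand{\sfc}{\mathsf{c}}
\DeclareMathOperator{\Ort}{O}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\Frame}{Fr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}

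\title[Model spaces from reflections and polynomials]{Sub-Riemannian model spaces from reflections and polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A sub-Riemannian model space has an isometry group that is transitive on horizontal orthonormal frames. Grong showed that such a space has a unique invariant partial connection, and that the model spaces with tangent cone $\sfC_{n,3}$ depend on two parameters, only one of which affects the holonomy. We give short proofs of these results. The connection comes from a formula in the point reflections. The isometry algebra is a quotient of a twisted current algebra, and the parameters are the coefficients of the polynomial defining the quotient. No equations for structure constants need to be solved, and the same proof classifies the model spaces with tangent cone $\sfC_{n,r}$ for every step~$r$.
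\end{abstract}

\maketitle

\section{Introduction}
A simply connected Riemannian manifold whose isometries act transitively on orthonormal frames is determined by its dimension and one number, the curvature. Grong \cite{Gro} took this transitivity as the definition of a model space in sub-Riemannian geometry. His main result is that the Levi-Civita connection has a canonical analogue on these spaces, but that one number no longer suffices to distinguish those with the same tangent cone. Berge and Grong \cite{BeGr} went on to classify the model spaces of step and rank three. For an approach to highly symmetric spaces through Cartan connections and Lie algebra cohomology, see \cite{Mor08,AMS}.

We want to give a simpler proof of Grong's result. For a model space $(M,D,g)$ with $D$ of rank $n$, we prove the following.
\begin{enumerate}[\rm (i)]
\item Exactly one partial connection on $D$ is invariant under the isometries. It is compatible with $g$, and it is the Levi-Civita connection if $D=TM$. See Theorem~\ref{th:Connection}.
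\item Its holonomy is either trivial, in which case $M$ is a Lie group, or $\SO(n)$, in which case the frame bundle gives a new model space. See Proposition~\ref{prop:Hol}.
\item The model spaces with tangent cone $\sfC_{n,r}$ correspond bijectively to the real polynomials
\[ P(t)=t^{r+1}-a_1t^{r-1}-a_2t^{r-3}-\cdots, \]
and the holonomy is trivial exactly when $P(0)=0$. See Theorem~\ref{th:Main}.
\end{enumerate}
Statements (i) and (ii) are the first two results listed in \cite{Gro}. The cases $r=3$ and $r=2$ of (iii) give Theorems~6.1 and~5.6 there. For $r\geq4$, examples are constructed in \cite[Theorem~6.2]{Gro}, but the classification appears to be new.

In \cite{Gro}, the connection is obtained by translating the problem into one about invariant subspaces of the isometry algebra. The step three classification determines three types of equivariant maps, one of them by induction on $n$. It then writes the bracket with eight unknown constants and solves the Jacobi identity for them. Step two has a separate calculation. We instead define the connection by the formula \eqref{Formula}. For the classification, we never write down the unknown bracket. We define a linear map from a fixed Lie algebra to the isometry algebra by a recursion which forces it to be a homomorphism, and we read off $P$ from its kernel. The only special fact needed about $\Ort(n)$ is that one space of invariant trilinear forms is a line.

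Several ingredients are borrowed. Recovering a connection from point reflections is classical for symmetric spaces \cite{Loo69}. Such reflections appear in sub-Riemannian geometry in \cite{Str86,FaGo95}, and \cite{Gro} uses them to split the isometry algebra. Our fixed Lie algebra is the non-negative part of a twisted loop algebra \cite[Chapter~8]{Kac90}, and recognizing such algebras from their decomposition under a subalgebra is in the spirit of \cite{BeMo92}. The holonomy arguments in Propositions~\ref{prop:Hol} and~\ref{prop:Free} are condensed versions of Grong's. No result of \cite{Gro} is assumed.

The paper is organized as follows. Section~\ref{sec:Prelim} fixes notation. Section~\ref{sec:Connection} treats the connection and its holonomy, and Section~\ref{sec:Class} the classification. In Section~\ref{sec:Low} we specialize to low step and to free tangent cones. The fact about $\Ort(n)$ is proved in Appendix~\ref{sec:On}.

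\section{Preliminaries} \label{sec:Prelim}
\subsection{Model spaces}
Let $M$ be a connected manifold, $D\subseteq TM$ a bracket-generating subbundle and $g$ a metric on $D$. Isometries are taken with respect to the Carnot-Carath\'eodory distance, see \cite{Mon02}. We call $(M,D,g)$ a \emph{model space} if $M$ is simply connected and every linear isometry $D_x\to D_y$, $x,y\in M$, is the restriction of the differential of a smooth isometry. Rank one gives only the real line, so we assume that $D$ has rank $n\geq2$.

By homogeneity, $D$ is equiregular: the brackets of length at most $j$ span a subbundle $D^j$. The \emph{step} is the least $r$ with $D^r=TM$. As in \cite{Gro}, we rely on the following theorem of Capogna and Le Donne \cite[Corollaries~1.5 and~1.8, Theorem~1.6]{CaLD}.

\begin{theorem} \label{th:Isom}
An isometry between connected equiregular sub-Riemannian manifolds is a diffeomorphism, and so preserves the horizontal bundles and their metrics. It is determined by its value and its differential on $D_x$ at one point $x$. The isometries of such a manifold form a Lie group of smooth transformations.
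\end{theorem}

The tangent cone $\Nil(M)$ is the Carnot group with Lie algebra $\nil(x)=\bigoplus_{j\geq1}D^j_x/D^{j-1}_x$, where $D^0=0$ and the bracket is induced by that of vector fields \cite{Mit85,Bel96}. A Carnot group is its own tangent cone. Hence, by Theorem~\ref{th:Isom}, two Carnot groups are isometric exactly when there is a graded isomorphism of their Lie algebras that is isometric on the first layer.

\subsection{A twisted current algebra}
Write $\ort(n+1)=\ort(n)\oplus\R^n$ by identifying $A+u$ with the matrix $\left(\begin{smallmatrix}A&u\\-u^T&0\end{smallmatrix}\right)$. Then
\[ [A,u]=Au,\qquad [u,v]=u\wedge v:=vu^T-uv^T,\qquad A\in\ort(n),\ u,v\in\R^n. \]
The group $\Ort(n)\subseteq\Ort(n+1)$ acts by conjugation, and \emph{equivariant} will always refer to $\Ort(n)$. Put $V_j=\ort(n)$ for even $j$ and $V_j=\R^n$ for odd $j$. Then $[V_1,V_j]=V_{j+1}$, and $-1\in\Ort(n)$ acts on $V_j$ as $(-1)^j$. Consider the Lie algebra of matrix polynomials
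\[ \fl=\bigoplus_{j\geq0}\fl_j\subseteq\ort(n+1)[t],\qquad \fl_j=V_j\,t^j. \]
We write $\fl^j=\fl_0\oplus\cdots\oplus\fl_j$ and $\fl_+=\bigoplus_{j\geq1}\fl_j$. Since $[\fl_1,\fl_j]=\fl_{j+1}$, the subspace $\fl_1$ generates $\fl_+$, and $\fl^1$ generates $\fl$.

Let $\sfC_{n,r}$ be the Carnot group with Lie algebra $\sfc_{n,r}=\fl_+/\bigoplus_{j>r}\fl_j$ and the euclidean inner product on $\fl_1=\R^nt$. This is the group of \cite[Example~4.3]{Gro}, where $ut^{2i-1}$ and $At^{2i}$ are denoted $u^{(i)}$ and $A^{(i)}$.

\section{The canonical partial connection} \label{sec:Connection}
\subsection{A formula for the connection}
A \emph{partial connection} on $D$ is a covariant derivative $\nabla_vY$ of sections $Y\in\Gamma(D)$, defined only for directions $v\in D$. It is \emph{invariant} if $\nabla_{\varphi_*v}\varphi_*Y=\varphi_*\nabla_vY$ for every isometry $\varphi$. If $Z\in\Gamma(D)$ vanishes at $x$ and $v\in D_x$, then differentiating the coefficients of $Z$ in a local frame gives a vector $d_vZ\in D_x$ that does not depend on the frame. By the Leibniz rule, $\nabla_vZ=d_vZ$ for every partial connection.

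On a model space, let $s_x$ be the unique isometry that fixes $x$ and acts as $-\id$ on $D_x$. For any $Y\in\Gamma(D)$, the section $Y+s_{x*}Y$ vanishes at $x$.

\begin{theorem} \label{th:Connection}
A model space has exactly one invariant partial connection on $D$, namely
\begin{equation} \label{Formula}
\nabla_vY=\tfrac12\,d_v(Y+s_{x*}Y),\qquad v\in D_x.
\end{equation}
It is compatible with $g$, and it equals the Levi-Civita connection when $D=TM$.
\end{theorem}

\begin{proof}
An invariant partial connection satisfies $\nabla_v(s_{x*}Y)=s_{x*}\nabla_{-v}Y=\nabla_vY$, so it is given by \eqref{Formula}. This applies in particular to the Levi-Civita connection when $D=TM$.

Conversely, define $\nabla$ by \eqref{Formula}. Theorem~\ref{th:Isom} gives $s_x^2=\id$ and $s_{\varphi(x)}=\varphi s_x\varphi^{-1}$ for every isometry $\varphi$. The latter identity shows that $\nabla$ is invariant. Applied to a local section of $\Isom(M)\to M$, it also shows that $s_x$, and hence $\nabla$, depends smoothly on $x$. The Leibniz rule follows by applying $d_v$ to
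\[ \phi Y+s_{x*}(\phi Y)=\phi\,(Y+s_{x*}Y)+(\phi\circ s_x-\phi)\,s_{x*}Y,\qquad \phi\in C^\infty(M), \]
since the last term contributes $(-2v\phi)(-Y(x))$. Finally, $(\nabla g)_x$ is a trilinear form on $D_x$ that is invariant under $-\id$, so it vanishes.
\end{proof}

We call $\nabla$ the \emph{canonical partial connection}. By \eqref{Formula}, it is also preserved by isometries between different model spaces.

\subsection{The isometry algebra} \label{sec:Algebra}
Let $\pi\colon F\to M$ be the bundle of linear isometries $f\colon\R^n\to D_x$. The group $G=\Isom(M)$ acts freely and transitively on $F$. Let $\fg$ be the Lie algebra of $G$-invariant vector fields on $F$. The right action of $\Ort(n)$ on $F$ induces an action on $\fg$ by automorphisms, and there are equivariant maps
\[ \eta\colon\ort(n)\to\fg,\qquad \xi\colon\R^n\to\fg. \]
Here $\eta(A)$ generates the flow $f\mapsto fe^{\tau A}$, and $\xi(u)$ is the vector field whose value at $f$ is the $\nabla$-horizontal lift of $f(u)$. These data involve no choices, so isometries between model spaces preserve them.

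Choosing a frame $f_0$ at a point $x_0$ identifies $F$ with $G$, and $\fg$ with the Lie algebra of $G$. The stabilizer $K$ of $x_0$ becomes $\Ort(n)$, with Lie algebra $\fk=\eta(\ort(n))$, and its action on $\fg$ becomes the adjoint action. In particular, the derivative of this action is $\ad\circ\,\eta$.

Let $\fp^j$ be the span of the brackets of length at most $j$ of elements of $\xi(\R^n)$. Put $\fg^0=\fk$ and $\fg^j=\fk+\fp^j$. The fields in $\fg^1$ span $\pi_*^{-1}D$, and $[\fk,\fp^j]\subseteq\fp^j$ by equivariance. Taking brackets, we see that the fields in $\fg^j$ span $\pi_*^{-1}D^j$. So if $M$ has step $r$, then
\begin{equation} \label{Graded}
\fg=\fg^r,\qquad \nil(x_0)\cong\bigoplus_{j=1}^r\fg^j/\fg^{j-1}\quad\text{as graded Lie algebras.}
\end{equation}
Thus $\Ort(n)$ acts on $\nil(x_0)$ by graded automorphisms, with the standard action on the first layer. In particular, $\Nil(M)$ is itself a model space.

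\subsection{Holonomy}
The \emph{holonomy} of $\nabla$ is the group of parallel transports along horizontal loops at $x_0$. Let $\fh$ be the subalgebra generated by $\xi(\R^n)$, and let $H\subseteq G$ be the corresponding connected Lie subgroup. We give $H$ the left invariant sub-Riemannian structure defined by $\xi(\R^n)$ and the euclidean inner product.

\begin{proposition} \label{prop:Hol}
One of the following holds.
\begin{enumerate}[\rm (a)]
\item We have $\fh\cap\fk=0$, the holonomy is trivial, and $M$ is isometric to $H$. Every isometry is a left translation composed with an automorphism.
\item We have $\fh=\fg$ and the holonomy is $\SO(n)$. The universal cover $\Frame(M)$ of the component $H$ of $F$ is a model space with trivial holonomy.
\end{enumerate}
\end{proposition}

\begin{proof}
Parallel frames along horizontal curves are the horizontal curves of the distribution spanned by $\xi(\R^n)$. By the Chow-Rashevskii theorem, those starting at $f_0$ reach exactly $H$. Hence $H$ is transitive on $M$ and the holonomy is $H\cap K$. This group is connected because $M=H/(H\cap K)$ is simply connected. Its Lie algebra $\fh\cap\fk$ is $\Ort(n)$-invariant, so it is $0$ or $\fk$ by Lemma~\ref{lemma:On}~(b).

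In the first case $M=H$, and $K$ acts on it by conjugation. In the second, $\fg=\fh+\fk=\fh$. Left translations and the automorphisms given by $\Ort(n)$ then make $\Frame(M)$ a model space. By Theorem~\ref{th:Isom} they generate its isometry group. The partial connection for which left invariant fields are parallel is therefore the canonical one, and its holonomy is trivial.
\end{proof}

\section{Model spaces with tangent cone $\sfC_{n,r}$} \label{sec:Class}
\subsection{The spaces $M_P$}
Fix $r\geq1$ and put $m=\lfloor(r+1)/2\rfloor$. For real numbers $a_1,\dots,a_m$, define
\begin{equation} \label{Poly}
P(t)=t^{r+1}-\sum_{i=1}^ma_it^{r+1-2i},\qquad \fI_P=\bigoplus_{k\geq0}V_{r+1+k}\,t^kP.
\end{equation}
Since $P$ is monic, $\fl=\fl^r\oplus\fI_P$. It follows that $\fI_P$ consists of all the elements of $\fl$ that are divisible by $P$. It is therefore an $\Ort(n)$-invariant ideal, and it determines $P$. Repeated bracketing with $\fl_1$ shows that $V_{r+1}P$ generates this ideal.

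The quotient $\fg_P=\fl/\fI_P$ is a Lie algebra of matrices over the finite dimensional algebra $R=\R[t]/(P)$. Let $G_P\subseteq\GL(n+1,R)$ be the corresponding connected Lie subgroup. It contains $\SO(n)$ as a compact subgroup and is normalized by $\Ort(n)$. The euclidean space $\fl_1$ defines a $G_P$-invariant sub-Riemannian structure on $G_P/\SO(n)$. We denote the universal cover of this space by $M_P$.

\begin{lemma} \label{lemma:Exist}
The space $M_P$ is a model space with tangent cone $\sfC_{n,r}$. There is an equivariant isomorphism $\iota$ from $\fg_P$ to its isometry algebra with $\iota(A)=\eta(A)$ and $\iota(ut)=\xi(u)$.
\end{lemma}

\begin{proof}
The structure is bracket-generating because $\fl^1$ generates $\fl$. Left translations and conjugations by $\Ort(n)$ realize every linear isometry between horizontal spaces of $G_P/\SO(n)$. These maps lift to the universal cover, with the image of one point prescribed freely in its fiber. So $M_P$ is a model space.

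Choose $x_0$ above the identity coset and let $f_0$ be the frame $u\mapsto ut$. The action of the universal cover of $G_P$ on $M_P$ gives an equivariant homomorphism $\iota\colon\fg_P\to\fg$. It equals $\eta$ on $\fl_0$ and induces an isomorphism $\fg_P/\fl_0\to T_{x_0}M_P=\fg/\fk$, so it is bijective. The equivariant map $u\mapsto\iota(ut)-\xi(u)$ takes values in $\fk$, on which $-1$ acts trivially, so it vanishes. Hence $\fg^j=\iota(\fl^j)$ for $j\leq r$, and \eqref{Graded} gives $\nil(x_0)\cong\sfc_{n,r}$.
\end{proof}

\subsection{The classification}
The next lemma replaces the calculation of structure constants.

\begin{lemma} \label{lemma:Phi}
Let $M$ be a model space with tangent cone $\sfC_{n,r}$. There is a unique equivariant Lie algebra homomorphism $\Phi\colon\fl\to\fg$ with $\Phi(A)=\eta(A)$ and $\Phi(ut)=\xi(u)$.
\end{lemma}

\begin{proof}
Uniqueness holds because $\fl^1$ generates $\fl$. For existence, choose $f_0$ so that the isomorphism $\nil(x_0)\cong\sfc_{n,r}$ is the identity on the first layer $\R^n$. The two actions of $\Ort(n)$ then agree, since this layer generates. By \eqref{Graded} and complete reducibility, $\fg\cong V_0\oplus\cdots\oplus V_r$ as a representation.

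Suppose that $\Phi$ has been defined and is equivariant on $\fl^j$, where $j\geq1$. Apply Lemma~\ref{lemma:On}~(a) to each component of the equivariant bilinear map
\[ \fl_1\times\fl_j\to V_0\oplus\cdots\oplus V_r,\qquad (X,Y)\mapsto[\Phi X,\Phi Y]. \]
Each component is either zero or a multiple of the bracket, so the map factors through the bracket $\fl_1\times\fl_j\to\fl_{j+1}$. We can therefore \emph{define} $\Phi$ on $\fl_{j+1}$, equivariantly, by
\begin{equation} \label{Hom}
\Phi[X,Y]=[\Phi X,\Phi Y].
\end{equation}
By recursion, we get an equivariant linear map $\Phi\colon\fl\to\fg$.

Differentiating the equivariance gives \eqref{Hom} whenever $X$ or $Y$ lies in $\fl_0$. Thus \eqref{Hom} holds for all $X\in\fl^1$ and $Y\in\fl$. But for any linear map between Lie algebras, the elements $X$ with $\Phi\circ\ad X=\ad(\Phi X)\circ\Phi$ form a subalgebra. Indeed, for two such elements,
\[ \Phi\circ\ad[X,X']=[\ad\Phi X,\ad\Phi X']\circ\Phi=\ad(\Phi[X,X'])\circ\Phi. \]
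This subalgebra contains $\fl^1$, so it is all of $\fl$.
\end{proof}

\begin{theorem} \label{th:Main}
Let $n\geq2$ and $r\geq1$. The model spaces with tangent cone $\sfC_{n,r}$ are, up to isometry, exactly the spaces $M_P$ with $P$ as in \eqref{Poly}. Different polynomials give non-isometric spaces. The holonomy of $M_P$ is trivial if $P(0)=0$ and is $\SO(n)$ otherwise.
\end{theorem}

\begin{proof}
By Lemma~\ref{lemma:Exist}, each $M_P$ is such a space. Let $M$ be any such space and let $\Phi$ be as in Lemma~\ref{lemma:Phi}. Then $\Phi(\fl^r)=\fg^r=\fg$, so $\Phi|\fl^r$ is bijective by dimension. By Lemma~\ref{lemma:On}~(b), the equivariant map $(\Phi|\fl^r)^{-1}\circ\Phi\colon\fl_{r+1}\to\fl^r$ has the form
\[ w\,t^{r+1}\mapsto\sum_{i=1}^ma_i\,w\,t^{r+1-2i},\qquad w\in V_{r+1}. \]
For the corresponding polynomial $P$, this says that $V_{r+1}P\subseteq\ker\Phi$. Hence $\fI_P\subseteq\ker\Phi$, and equality holds because both are complements of $\fl^r$.

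So $\Phi$ induces an isomorphism $\fg_P\to\fg$. The simply connected group of $\fg_P$ therefore acts transitively by isometries on both $M$ and $M_P$. Both spaces are simply connected, so both stabilizers equal the connected subgroup with Lie algebra $\fl_0$. The resulting diffeomorphism $M_P\to M$ commutes with the actions and matches the frames $f_0$. It is thus an isometry.

The ideal $\ker\Phi\subseteq\fl$ is an isometry invariant, because $\Phi$ is determined by $\eta$ and $\xi$. For $M_P$ it equals $\fI_P$ by Lemma~\ref{lemma:Exist}. Hence $M_P$ determines $P$.

Finally, $\fh=\Phi(\fl_+)$ and $\fk=\Phi(\fl_0)$. So $\fh\cap\fk=0$ exactly when no element of $\fI_P$ has a nonzero constant term, that is, when $P(0)=0$. Proposition~\ref{prop:Hol} completes the proof.
\end{proof}

\begin{remark}
Replacing $g$ by $\lambda^2g$ replaces $\xi$ by $\xi/\lambda$. This divides $\Phi|\fl_j$ by $\lambda^j$, and so replaces $a_i$ by $a_i/\lambda^{2i}$.
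\end{remark}

\section{Low step and free tangent cones} \label{sec:Low}
\subsection{Steps one, two and three}
For $P=t^2-\rho$, we have $[\xi(u),\xi(v)]=\rho\,\eta(u\wedge v)$, and $M_P$ is the simply connected space form $\mathsf{\Sigma}_n(\rho)$ of curvature $\rho$.

\begin{corollary}
A model space of step two is isometric either to the free nilpotent group of step two or to $\Frame(\mathsf{\Sigma}_n(\rho))$ for a unique $\rho\neq0$. Its holonomy is trivial.
\end{corollary}

\begin{proof}
The second layer of $\nil(x_0)$ is a nonzero equivariant quotient of the irreducible representation $\wedge^2\R^n\cong\ort(n)$. So the tangent cone is $\sfC_{n,2}$, which is free nilpotent, and $M=M_P$ with $P=t^3-\rho t$. As $P(0)=0$, the holonomy is trivial, and $M$ is the simply connected group of $\fh=\fl_+/\fI_P$. For $\rho=0$ this algebra is $\sfc_{n,2}$. For $\rho\neq0$, reduction modulo $t^2-\rho$ sends $ut+At^2$ to $ut+\rho A$. This is an isomorphism onto $\fg_{t^2-\rho}$ which is the identity on $\fl_1$.
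\end{proof}

The case $r=3$ of Theorem~\ref{th:Main} reads as follows.

\begin{corollary}
The model spaces with tangent cone $\sfC_{n,3}$ are the pairwise non-isometric spaces $M_{t^4-a_1t^2-a_2}$, $(a_1,a_2)\in\R^2$. The holonomy is trivial if and only if $a_2=0$.
\end{corollary}

These are the spaces $M(n,a_1,a_2)$ of \cite[Section~6.1]{Gro}, with the element $(x,A,u,C)$ there corresponding to $C+xt+At^2+ut^3$. The structure constants found there are the coefficients of the remainders
\[ t^4\equiv a_1t^2+a_2,\qquad t^5\equiv a_1t^3+a_2t,\qquad t^6\equiv(a_1^2+a_2)t^2+a_1a_2 \pmod P. \]

\begin{remark}
Let $P=\prod_{i=1}^m(t^2-\rho_i)$ with distinct real $\rho_i$. Reduction modulo the factors gives a map $\fg_P\to\bigoplus_i\fg_{t^2-\rho_i}$, which is injective and hence bijective by dimension. It embeds $\fl_0$ and $\fl_1$ diagonally. These are the data that describe the rolling sum of the spaces $\mathsf{\Sigma}_n(\rho_i)$ in the proof of \cite[Theorem~6.2]{Gro}, which is the closest precursor of our use of $\fl$. We do not need the general rolling sum construction and do not revisit it.
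\end{remark}

\subsection{Free tangent cones}
For completeness we include \cite[Theorem~5.5~(c)]{Gro}.

\begin{proposition} \label{prop:Free}
If $\Nil(M)$ is free nilpotent of even step $r$, then the holonomy is trivial and $M$ is a Lie group.
\end{proposition}

\begin{proof}
We have $\fg=\fk+\fp^r$, and $\dim\fp^r$ is at most the dimension of the free nilpotent algebra, which is $\dim M$. So the sum is direct. The element $-1$ preserves $\fp^r$ and acts trivially on $\fk$, so its $(-1)$-eigenspace lies in $\fp^r$. This eigenspace contains the brackets of the odd length $r+1$. Hence $\fh=\fp^r$, and Proposition~\ref{prop:Hol}~(a) applies.
\end{proof}

\appendix
\section{Equivariant maps for $\Ort(n)$} \label{sec:On}

\begin{lemma} \label{lemma:On}
Let $n\geq2$ and $j,k\geq0$.
\begin{enumerate}[\rm (a)]
\item An equivariant bilinear map $V_1\times V_j\to V_k$ is zero if $j+k$ is even, and is a multiple of the bracket if $j+k$ is odd.
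\item An equivariant linear map $V_j\to V_k$ is zero if $j+k$ is odd, and is a multiple of the identity if $j+k$ is even. In particular, $V_j$ is irreducible.
\end{enumerate}
\end{lemma}

\begin{proof}
Both vanishing statements follow by acting with $-1$.

(a) If $j+k$ is odd, an invariant inner product on $V_k$ turns the map into an invariant trilinear form $T$ on $\ort(n)\times\R^n\times\R^n$. Let $e_1,\dots,e_n$ be the standard basis and let $a\neq b$. Changing the sign of $e_a$, or of $e_b$, shows that $T(e_a\wedge e_b,e_c,e_d)=0$ unless $\{c,d\}=\{a,b\}$. Permuting the basis shows that $T(e_a\wedge e_b,e_a,e_b)$ does not depend on $(a,b)$. So $T$ is determined by one number, and the bracket is a nonzero example.

(b) If $S\colon V_j\to V_j$ is equivariant, apply (a) to the map $(u,w)\mapsto S[u,w]$ on $V_1\times V_{j+1}$. Since $[V_1,V_{j+1}]=V_j$, the map $S$ is scalar. Taking $S$ to be the orthogonal projection onto an invariant subspace gives irreducibility.
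\end{proof}

\end{document}
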